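\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}


\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\begin{document}

\title[An Elementary Proof of Almost Ballistic Transport]{An Elementary Proof of Almost Ballistic Transport for the Fibonacci Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Damanik and Gorodetski that the upper transport exponents $\tilde \alpha_u^\pm$ of the Fibonacci Hamiltonian are $1 - O(\lambda^2)$ at small coupling $\lambda$. The proof shows that $1 - \lambda^2/4 \le \tilde \alpha_u^\pm \le 1$ for every coupling and every phase. It uses the intermediate value theorem, the norm of one symmetric matrix, and a Wronskian at one complex energy.
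\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

The standard one-dimensional model of a quasicrystal is the Fibonacci Hamiltonian. Let $\phi = \frac{\sqrt5 + 1}{2}$ and $\alpha = \phi^{-1}$. Given a coupling constant $\lambda > 0$ and a phase $\omega \in \T = \R/\Z$, it acts on $\ell^2(\Z)$ by
$$
[H_{\lambda,\omega} u](n) = u(n+1) + u(n-1) + V_\omega(n) u(n),
$$
where $V_\omega(n) = \lambda \chi_{[1-\alpha,1)}(n\alpha + \omega \bmod 1)$.

Its spectral measures are singular continuous \cite{DL99, S89}, and the spreading of a wave packet is customarily measured after an average in time. For $H = H_{\lambda,\omega}$, put $\psi_t = e^{-itH}\delta_0$ and define the averaged moments
$$
\langle\langle |X|^p \rangle\rangle(T) = \frac2T \int_0^\infty e^{-2t/T} \sum_{n \in \Z} |n|^p |\psi_t(n)|^2 \, dt, \qquad p, T > 0.
$$
Their growth rates are the transport exponents
$$
\tilde\beta^+(p) = \limsup_{T \to \infty} \frac{\log \langle\langle |X|^p \rangle\rangle(T)}{p \log T}, \qquad
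\tilde\beta^-(p) = \liminf_{T \to \infty} \frac{\log \langle\langle |X|^p \rangle\rangle(T)}{p \log T}.
$$
By Jensen's inequality these are non-decreasing in $p$, so we may set
$$
\tilde\alpha_u^\pm = \lim_{p \to \infty} \tilde\beta^\pm(p).
$$
The value one, which the free operator attains, is called ballistic.

The exponents are positive for all $\lambda$ and $\omega$ \cite{DKL}, and $\tilde\alpha_u^\pm \sim 2\log\phi / \log\lambda$ as $\lambda \to \infty$ \cite{DT07, DT08}. The weak coupling regime was treated by Damanik and Gorodetski \cite{DG15}, who proved that $1 - c\lambda^2 \le \tilde\alpha_u^\pm \le 1$ for some $c > 0$, all sufficiently small $\lambda$, and all $\omega$. They use the Inclination Lemma and a local linearization near an orbit of period six of the trace map, together with transversality properties inherited from $\lambda = 0$. They then pass to quantum dynamics by the method of Damanik and Tcheremchantsev \cite{DT03, DT07, DT08}, which combines the Koebe Distortion Theorem, power-law bounds on transfer matrices, and the Parseval formula. Damanik, Gorodetski and Yessen \cite{DGY} later established transversality at all couplings and expressed $\tilde\alpha_u^\pm$ through the Lyapunov exponents of the periodic orbits of the trace map. The route through Koebe's theorem and power-law bounds is also taken in the work on Sturmian potentials \cite{DGLQ, C26}.

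In this note we prove the theorem of \cite{DG15} without any of these tools, in the following explicit form. Let $\mu = \mu(\lambda) > 1$ be defined by
\begin{equation}\label{e.mu}
\mu - \mu^{-1} = 4 + \lambda^2.
\end{equation}

\begin{theorem}\label{t.main}
For every $\lambda > 0$ and every $\omega \in \T$, we have
$$
1 - \frac{\lambda^2}{4} \le \frac{3 \log \phi}{\log \mu} \le \tilde\alpha_u^- \le \tilde\alpha_u^+ \le 1.
$$
\end{theorem}

The bound $3\log\phi/\log\mu$ is not new. It is the one obtained from the orbit of period six in \cite{DG15} for small $\lambda$, and in \cite{DGY} for all $\lambda$. Our contribution is the proof, which also estimates $\tilde\beta^\pm(p)$ for finite $p$; see Remark~\ref{r.beta}.

There are two steps. In Section~\ref{s.trace} we write three iterations of the trace recursion with a suitable choice of signs. Nested intervals then produce an energy whose orbit converges to a fixed point. The derivative at that point is a symmetric matrix of norm $\mu$, so a Lipschitz estimate controls the traces at nearby complex energies. In Section~\ref{s.transport} we show that a bound on a single trace at a single complex energy already forces transport. The only fact about the model that we quote is the recursive description \eqref{e.prefix} of $V_0$.

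The choice of the orbit of period six is taken from \cite{DG15}. Its role at the center of the spectrum was known earlier in the physics literature \cite{KO, KST}. Testing transport at energies with imaginary part of order $1/T$ is the idea of Damanik and Tcheremchantsev. Periodic approximants have been used for lower bounds on transport by Last \cite{L96} and Haeming \cite{H25}, who compare time evolutions rather than solutions.

\medskip

As in \cite{DG15}, the quadratic rate allows a comparison with the dimension of the spectrum $\Sigma_\lambda$ of $H_{\lambda,\omega}$.

\begin{coro}[\cite{DG15}]
If $\lambda > 0$ is small enough, then $\tilde\alpha_u^\pm > \dim \Sigma_\lambda$ for all $\omega \in \T$.
\end{coro}

\begin{proof}
By \cite{DG11}, there is $C > 0$ with $\dim \Sigma_\lambda \le 1 - C\lambda$ for all small $\lambda$. This is less than $1 - \lambda^2/4$ once $\lambda < 4C$.
\end{proof}

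\section{The Trace Recursion and the Key Lemma}\label{s.trace}

This section recalls the traces attached to the Fibonacci words and bounds them on small complex disks. The coupling $\lambda > 0$ is fixed from now on.

\subsection{Words and Traces}

Define words over the alphabet $\{0,\lambda\}$ by $w_0 = 0$, $w_1 = \lambda$, and $w_{k+1} = w_k w_{k-1}$. The length of $w_k$ is the Fibonacci number $F_k \asymp \phi^k$, with $F_0 = F_1 = 1$. It is classical (see \cite{S87}) that
\begin{equation}\label{e.prefix}
w_k = V_0(1) V_0(2) \cdots V_0(F_k), \qquad k \ge 1.
\end{equation}
The transfer matrix of a word $v_1 \cdots v_L$ at the energy $z \in \C$ is
$$
\begin{pmatrix} z - v_L & -1 \\ 1 & 0 \end{pmatrix} \cdots \begin{pmatrix} z - v_1 & -1 \\ 1 & 0 \end{pmatrix}.
$$
Let $M_k(z)$ be the transfer matrix of $w_k$, let $M_{-1} = \left(\begin{smallmatrix} 1 & -\lambda \\ 0 & 1 \end{smallmatrix}\right)$, and put $\tau_k(z) = \tr M_k(z)$. Then $M_{k+1} = M_{k-1} M_k$ for $k \ge 0$. The identity $\tr AB + \tr AB^{-1} = \tr A \, \tr B$ in $\mathrm{SL}(2,\C)$, applied to $A = M_k$ and $B = M_{k-1}$, gives the trace recursion of \cite{KKT, OPRSS}:
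\begin{equation}\label{e.trace}
\tau_{k+1} = \tau_k \tau_{k-1} - \tau_{k-2} \quad (k \ge 1), \qquad \tau_{-1} = 2, \quad \tau_0 = z, \quad \tau_1 = z - \lambda.
\end{equation}
It preserves the quantity $\tau_{k+1}^2 + \tau_k^2 + \tau_{k-1}^2 - \tau_{k+1}\tau_k\tau_{k-1}$, whose value at $k = 0$ is $4 + \lambda^2$.

\subsection{Three Steps at a Time}

For $n \ge 0$, set
$$
P_n(z) = (r_n, a_n, b_n) = \big( (-1)^n \tau_{3n-1}, \ \tau_{3n}, \ (-1)^{n+1} \tau_{3n+1} \big).
$$
Then $P_0(z) = (2, z, \lambda - z)$, and \eqref{e.trace} becomes
\begin{equation}\label{e.rec}
r_{n+1} = r_n + a_n b_n, \qquad a_{n+1} = r_{n+1} b_n - a_n, \qquad b_{n+1} = b_n - r_{n+1} a_{n+1}.
\end{equation}
We abbreviate this as $P_{n+1} = S(P_n)$, with a polynomial map $S : \C^3 \to \C^3$. The conserved quantity now reads
\begin{equation}\label{e.inv}
r_n^2 + a_n^2 + b_n^2 + r_n a_n b_n = R^2, \qquad R := \sqrt{4 + \lambda^2}.
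\end{equation}
The point $P_* = (R,0,0)$ is fixed by $S$. It corresponds to the sequence of traces $R, 0, 0, -R, 0, 0, \ldots$ of period six.

\subsection{The Key Lemma}

The next statement is all that we need to know about the traces.

\begin{lemma}\label{l.key}
There is $E \in [0,\lambda]$ with the following property. For every $\nu > \mu$, there are $c > 0$ and $m \ge 0$ such that
$$
|\tau_{3n}(z)| \le 1 \quad \text{whenever } n \ge m, \ z \in \C, \text{ and } |z - E| \le c\, \nu^{-n}.
$$
\end{lemma}

We first find the energy $E$.

\begin{lemma}\label{l.energy}
There is $E \in [0,\lambda]$ such that $P_n(E) \to P_*$ as $n \to \infty$.
\end{lemma}

\begin{proof}
We construct compact intervals $I_0 \supset I_1 \supset \cdots$, possibly degenerate, such that
\begin{itemize}
\item[(i)] $r_n \ge 2$, $a_n \ge 0$, and $b_n \ge 0$ on $I_n$;
\item[(ii)] $a_n$ vanishes at one endpoint of $I_n$ and $b_n$ vanishes at the other.
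\end{itemize}
Take $I_0 = [0,\lambda]$. Suppose that $I_n$ is given, with endpoints $x, y$ labeled so that $a_n(x) = b_n(y) = 0$. By \eqref{e.rec}, we have $r_{n+1} \ge r_n \ge 2$ on $I_n$, and
\begin{align*}
a_{n+1} &= r_{n+1} b_n \ge 0, \quad b_{n+1} = (1 - r_{n+1}^2) b_n \le 0 && \text{at } x, \\
a_{n+1} &= -a_n \le 0 && \text{at } y.
\end{align*}
Hence $a_{n+1}$ has a zero in $I_n$. Let $x'$ be the one closest to $x$, so that $a_{n+1} \ge 0$ between $x$ and $x'$. Since $b_{n+1}(x') = b_n(x') \ge 0 \ge b_{n+1}(x)$, the function $b_{n+1}$ has a zero between $x$ and $x'$. Let $y'$ be the one closest to $x'$. The interval $I_{n+1}$ with endpoints $x', y'$ then satisfies (i) and (ii).

Choose $E \in \bigcap_n I_n$. At this energy, (i) and \eqref{e.rec} give
$$
0 \le 2a_{n+1} \le b_n - b_{n+1}, \qquad 0 \le 2b_n \le a_n + a_{n+1}.
$$
The first inequality shows that $\sum a_n < \infty$, so $a_n \to 0$. The second then shows that $b_n \to 0$. Finally, \eqref{e.inv} yields $2 \le r_n \le R$, and therefore $r_n \to R$.
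\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.key}.]
Take $E$ from Lemma~\ref{l.energy}. Differentiating \eqref{e.rec}, we find
$$
DS(P_*) = \begin{pmatrix} 1 & 0 & 0 \\ 0 & -1 & R \\ 0 & R & 1 - R^2 \end{pmatrix}.
$$
The lower block has trace $-R^2$ and determinant $-1$, so by \eqref{e.mu} its eigenvalues are $-\mu$ and $\mu^{-1}$. As $DS(P_*)$ is real and symmetric, its Euclidean operator norm on $\C^3$ is $\mu$. Given $\nu > \mu$, there is thus $\delta \in (0,\frac12)$ such that $S$ is $\nu$-Lipschitz on the closed ball $\mathcal{B} \subset \C^3$ of radius $2\delta$ about $P_*$.

Choose $m$ with $\|P_j(E) - P_*\| \le \delta$ for all $j \ge m$. Then choose $K \ge 1$ with $\|P_m(z) - P_m(E)\| \le K|z - E|$ for $|z - E| \le 1$, and put $c = \delta/K$. If $n \ge m$ and $|z - E| \le c\,\nu^{-n}$, we claim that
$$
\|P_j(z) - P_j(E)\| \le \delta\, \nu^{j-n}, \qquad m \le j \le n.
$$
This holds for $j = m$. If it holds for some $j < n$, then $P_j(z)$ and $P_j(E)$ both lie in $\mathcal{B}$, so it holds for $j+1$. Taking $j = n$, we get $P_n(z) \in \mathcal{B}$, and hence $|\tau_{3n}(z)| = |a_n(z)| \le 2\delta \le 1$.
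\end{proof}

\section{From One Trace to Transport and the Proof of Theorem~\ref{t.main}}\label{s.transport}

It remains to turn Lemma~\ref{l.key} into a bound on the moments. We do this by comparing the Green function with a Floquet solution of a periodic problem. The comparison is valid for any bounded real potential.

\begin{prop}\label{p.transport}
Let $H$ be a Schr\"odinger operator on $\ell^2(\Z)$ with bounded real potential $V$. Let $1 \le N < L$, and let $W$ be a real $L$-periodic potential with $W(n) = V(n)$ for $1 \le n \le N$. Suppose that $\im z = \varepsilon = 2/T > 0$ and that the transfer matrix of $W(1) \cdots W(L)$ at $z$ has trace of modulus at most one. Then, for every $p > 0$,
$$
\langle\langle |X|^p \rangle\rangle(T) \ge \frac{N^p \varepsilon^6}{9 \|H - z\|^4}.
$$
\end{prop}

\begin{proof}
For a sequence $v$, write $J_v(n) = \im \big( v(n+1) \overline{v(n)} \big)$. If $v$ solves a Schr\"odinger equation with real potential and energy $z$ at the site $n$, then multiplying the equation by $\overline{v(n)}$ and taking imaginary parts gives
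\begin{equation}\label{e.flux}
J_v(n) - J_v(n-1) = \varepsilon |v(n)|^2.
\end{equation}

The transfer matrix has eigenvalues $\rho$ and $\rho^{-1}$ with $|\rho| \ge 1$. Since $|\rho + \rho^{-1}| \le 1$, we have $|\rho| \le 2$. Let $u$ solve the equation with potential $W$ and energy $z$, with
$$
u(n+L) = \rho\, u(n), \qquad \sum_{n=1}^L |u(n)|^2 = 1.
$$
Summing \eqref{e.flux} over $1 \le n \le L$ gives $(|\rho|^2 - 1) J_u(0) = \varepsilon$. Thus
\begin{equation}\label{e.u}
J_u(0) \ge \varepsilon/3, \qquad 0 < |u(0)| \le |u(L)| \le 1.
\end{equation}

Next, let $g = (H - z)^{-1} \delta_0 \in \ell^2(\Z)$. Summing \eqref{e.flux} over $n \ge 1$, and using $\im g(0) = \varepsilon \|g\|^2$ and $\|H - z\| \, \|g\| \ge 1$, we get
\begin{equation}\label{e.g}
J_g(0) \le 0, \qquad |g(0)| \ge \varepsilon \|H - z\|^{-2}.
\end{equation}

The sequences $u$ and $g$ solve the same equation at the sites $1, \ldots, N$. Their Wronskian $D = u(n+1) g(n) - u(n) g(n+1)$ is therefore independent of $n$ for $0 \le n \le N$. Evaluating it at $n = 0$ and using \eqref{e.u} and \eqref{e.g}, we obtain
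$$
|D| \ge |u(0) g(0)| \, \im \left( \frac{u(1)}{u(0)} - \frac{g(1)}{g(0)} \right) \ge \frac{|g(0)| \, J_u(0)}{|u(0)|} \ge \frac{\varepsilon^2}{3 \|H - z\|^2}.
$$
Evaluating it at $n = N$ and using the normalization of $u$, we obtain
$$
|D|^2 \le |g(N)|^2 + |g(N+1)|^2.
$$

Finally, $g(n) = i \int_0^\infty e^{izt} \psi_t(n) \, dt$, so the Cauchy--Schwarz inequality gives
$$
\varepsilon^2 |g(n)|^2 \le \varepsilon \int_0^\infty e^{-\varepsilon t} |\psi_t(n)|^2 \, dt.
$$
Keeping only the terms $n = N$ and $n = N+1$ in the definition of the moment, we conclude that $\langle\langle |X|^p \rangle\rangle(T) \ge N^p \varepsilon^2 |D|^2$.
\end{proof}

The following standard observation supplies the periodic potential for every phase; compare the partitions in \cite{DL99}.

\begin{lemma}\label{l.word}
For every $\omega \in \T$ and $j \ge 1$, the word $V_\omega(1) \cdots V_\omega(F_j)$ occurs in $w_{j+4}$.
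\end{lemma}

\begin{proof}
As a function of the phase, this word is constant on some interval $[\omega, \omega + \eta)$ with $\eta > 0$. That interval contains a point $q\alpha \bmod 1$ with $q \in \Z$, $q \ge 0$. So the word equals $V_0(q+1) \cdots V_0(q + F_j)$, and by \eqref{e.prefix} it occurs in $w_l$ for all large $l$. Such a $w_l$ is a concatenation of copies of $A = w_{j+1}$ and $B = w_j$, each of length at least $F_j$. The word therefore occurs in one of $AA$, $AB$, $BA$, $BB$. All four occur in $w_{j+4} = ABAAB$, because $B$ is a prefix of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}.]
Fix $\nu > \mu$ and take $E$, $c$, $m$ from Lemma~\ref{l.key}. Given a large $T$, let $n$ be the largest integer with $2/T \le c\,\nu^{-n}$, and put
$$
z = E + 2i/T, \qquad L = F_{3n}, \qquad N = F_{3n-4} \asymp T^{3\log\phi/\log\nu}.
$$
By Lemma~\ref{l.word}, some translate $W$ of the periodic sequence $\cdots w_{3n} w_{3n} w_{3n} \cdots$ agrees with $V_\omega$ at the sites $1, \ldots, N$. The trace is invariant under cyclic permutations, so the transfer matrix of $W(1) \cdots W(L)$ has trace $\tau_{3n}(z)$. This has modulus at most one by Lemma~\ref{l.key}. Since $\|H_{\lambda,\omega} - z\| \le 3 + 2\lambda$ for $T \ge 2$, Proposition~\ref{p.transport} yields
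$$
\langle\langle |X|^p \rangle\rangle(T) \gtrsim T^{\frac{3p \log\phi}{\log\nu} - 6}
$$
for all large $T$, with constants that do not depend on $\omega$. Letting $T \to \infty$ and then $\nu \downarrow \mu$, we find
\begin{equation}\label{e.beta}
\tilde\beta^-(p) \ge \frac{3\log\phi}{\log\mu} - \frac6p.
\end{equation}
As $p \to \infty$, this gives $\tilde\alpha_u^- \ge 3\log\phi/\log\mu$.

By \eqref{e.mu}, we have $\log\mu = \arsinh(2 + \lambda^2/2)$, while $3\log\phi = \log(2 + \sqrt5) = \arsinh 2$. The function $\arsinh$ is concave on $[0,\infty)$ and vanishes at zero. Hence
$$
\frac{3\log\phi}{\log\mu} \ge \frac{2}{2 + \lambda^2/2} \ge 1 - \frac{\lambda^2}{4}.
$$

The upper bound is the usual ballistic one. Since $(H^j \delta_0)(n) = 0$ for $j < |n|$, we have
$$
|\psi_t(n)| \le \sum_{j \ge |n|} \frac{(t\|H\|)^j}{j!} \le 2^{1-|n|} \qquad \text{for } |n| > 2et\|H\|.
$$
Thus $\sum_n |n|^p |\psi_t(n)|^2 \le (2et\|H\|)^p + C_p$, and $\tilde\beta^+(p) \le 1$ for every $p > 0$.
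\end{proof}

\begin{remark}\label{r.beta}
The estimate \eqref{e.beta} holds for all $\lambda > 0$, $\omega \in \T$, and $p > 0$. In the corresponding estimate of \cite{DG15}, the term subtracted involves the growth exponent of the transfer matrices, and with the value given there it exceeds $20/p$ for small $\lambda$.
\end{remark}

\end{document}
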